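\documentclass[a4paper,10pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\NA}{NA}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Norm attaining trilinear forms]{Norm attaining trilinear forms on spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the norm attaining trilinear forms on the real space $C[0,1]$ are not dense, and we determine the metrizable locally compact spaces $L$ for which the norm attaining $N$-linear forms on $C_0(L)$ are dense. The same construction shows that the real pair $(c_0,\ell_1)$ fails the Bishop-Phelps-Bollob\'as property.
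\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real or complex Banach space, with closed unit ball $B_X$, unit sphere $S_X$ and dual $X^*$. For $N\in\N$, the symbol $\cL(^NX)$ stands for the space of bounded $N$-linear forms on $X$, normed by
$$
\|A\|=\sup\bigl\{|A(x_1,\dots,x_N)|\,:\,x_1,\dots,x_N\in B_X\bigr\}.
$$
A form \emph{attains its norm} if this supremum is a maximum, and $\NA(^NX)$ is the set of such forms. Throughout, $L$ is a locally compact Hausdorff space and $C_0(L)$ is the space of continuous functions on $L$ vanishing at infinity. The space $L$ is \emph{scattered} if each of its non-empty subsets has an isolated point.

The Bishop-Phelps theorem says that $\NA(^1X)$ is always dense. The corresponding question for $N\geq 2$ was raised by R.~Aron, C.~Finet and E.~Werner \cite{AFW}, who answered it positively for spaces with the Radon-Nikod\'ym property. The first counterexample is due to M.~Acosta, F.~Aguirre and R.~Pay\'a \cite{AAP}. Y.~S.~Choi \cite{Choi} then showed that density fails for bilinear forms on $L_1[0,1]$, and M.~Jim\'enez Sevilla and R.~Pay\'a \cite{JSP} found spaces for which it holds with $N$ variables but not with $N+1$. Density is restored if the norm may be attained in the bidual \cite{AGM} (see \cite{Falco} for the recent polynomial version). The survey \cite{Acosta-survey} contains further background.

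For spaces of continuous functions, the main result is that of J.~Alaminos, Y.~S.~Choi, S.~G.~Kim and R.~Pay\'a \cite{ACKP}: the norm attaining \emph{bilinear} forms on $C_0(L)$ are dense for every $L$. Density also holds for every $N$ when $L$ is scattered (see \cite{ACKP}, and \cite{ChoiKim} for $c_0$). The bilinear theorem depends on the weak compactness of all operators from $C_0(L)$ into its dual, which has no counterpart for three variables. As far as we know, the problem for $N\geq3$ has remained open since then, already for $C[0,1]$.

In this paper we solve that problem. The answer is negative for the real space $C[0,1]$ and, over both fields, for $C_0(\R)$. More precisely, if $L$ is metrizable and $N\geq3$, then $\NA(^NC_0(L))$ is dense if and only if $L$ is scattered, or $L$ is compact and, in the real case, totally disconnected.

The strategy is borrowed from \'A.~Capel, M.~Mart\'{\i}n and J.~Mer\'{\i} \cite{CMM}, who used it to find compact operators which are not limits of numerical radius attaining ones. Its roots are in \cite{Lindens,Martin}. One works in a space whose ball is flat in many directions at every point where the supremum could be attained. Flatness forces each attaining operator into a small class, and one finishes by exhibiting an operator which is far from that class. In \cite{CMM}, the small class consists of the finite-rank operators, thanks to a smoothness hypothesis, and the last step comes from the failure of the approximation property. Neither ingredient is available in $C_0(L)$. We will see that flatness still forces certain matrices associated with the form to have absolutely summable entries, with a bound independent of their size. The role of the approximation property is then taken by a finite-dimensional construction: operators from $\ell_\infty^m$ to $L_1$ which send the unit ball almost into the unit ball of $L_\infty$, and yet are far from all such matrices.

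These operators also settle a second question. A pair $(X,Y)$ has the \emph{Bishop-Phelps-Bollob\'as property} (BPBp) \cite{AAG} if for every $\eps>0$ there is $\eta>0$ with the following property: given a norm-one operator $T:X\longrightarrow Y$ and $x\in S_X$ with $\|Tx\|>1-\eta$, there are an operator $S$ and $x_0\in S_X$ such that
$$
\|S\|=\|Sx_0\|=1,\qquad \|S-T\|<\eps,\qquad \|x_0-x\|<\eps.
$$
The pair $(c_0,Y)$ has it when $Y$ is uniformly convex \cite{Kim}. So do the complex pairs $(C_0(L),L_1(\nu))$ \cite{Acosta-CK}, the real pairs $(\ell_\infty^n,L_1(\nu))$ \cite{AD} and, by very recent work, the complex pairs $(C(K),C(S))$ \cite{DdR}. Whether the real pair $(c_0,\ell_1)$ has the BPBp is a well-known question (see \cite{DGMR}), to which we know of no previous answer. We prove that it does not.

Section~\ref{sect-example} contains the counterexample for multilinear forms, and section~\ref{sect-BPB} the results on the BPBp. The cases in which density does hold are treated in section~\ref{sect-positive}, which completes the classification announced above.

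\section{The example}\label{sect-example}

The goal of this section is the following result.

\begin{theorem}\label{theorem}
Let $N\geq3$ and let $X$ be the real space $C[0,1]$ or the real or complex space $C_0(\R)$. Then $\NA(^NX)$ is not dense in $\cL(^NX)$.
\end{theorem}

Both spaces belong to a wider family, for which we give the proof.

\begin{example}\label{example-main}
{\slshape Let $X=C_0(L)$ and assume one of the following:
\begin{enumerate}
\item[(a)] $L$ is not scattered and contains an infinite closed discrete subset;
\item[(b)] the scalars are real and $L$ contains a compact connected metrizable set with more than one point.
\end{enumerate}
Then $\NA(^NX)$ is not dense in $\cL(^NX)$ for any $N\geq3$.}
\end{example}

We need some notation. The cube $\Omega_d=\{-1,1\}^d$ always carries its uniform probability. If $e_1,\dots,e_m$ is the unit vector basis of $\ell_\infty^m$ and $V:\ell_\infty^m\longrightarrow L_1(\Omega_d)$ is linear, we put
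$$
\sigma(V)=\sum_{j=1}^m\|Ve_j\|_1.
$$
A family of functions is \emph{disjoint} if the product of any two different members is zero. If $M$ is a bounded bilinear form on $X=C_0(L)$ and $(u_t)$, $(v_t)$ are finite disjoint families in $B_X$, then
\begin{equation}\label{eq-diagonal}
\sum\nolimits_t|M(u_t,v_t)|\leq\|M\|.
\end{equation}
Indeed, for scalars $\theta_t$ of modulus one, $\sum_t\theta_tM(u_t,v_t)$ is the mean of $M\bigl(\sum_t\alpha_t\theta_tu_t,\sum_t\alpha_tv_t\bigr)$ over all signs $\alpha_t=\pm1$.

Two disjoint families $(f_j)_{j=1}^m$ and $(g_t)_{t\in\Omega_d}$ in $B_X$ allow us to associate with each $A\in\cL(^3X)$ the operator $\Delta(A):\ell_\infty^m\longrightarrow L_1(\Omega_d)$ given by
$$
[\Delta(A)z](t)=2^d\,A\Bigl(\sum_{j=1}^mz_jf_j,\,g_t,\,g_t\Bigr).
$$
The map $\Delta$ is linear and, using \eqref{eq-diagonal} for the inequality,
\begin{equation}\label{eq-Delta}
\|\Delta(A)\|\leq\|A\|,\qquad \sigma(\Delta(A))=\sum_{j,t}|A(f_j,g_t,g_t)|.
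\end{equation}

The argument has three preliminary steps. The first one describes the effect of flatness on a norm attaining form, and plays the part of the finite-rank lemma of \cite[\S2]{CMM}.

\begin{lemma}\label{lemma-flat}
Let $X=C_0(L)$, let $A\in\cL(^3X)$ attain its norm at $(f_0,u,v)\in B_X^3$, and let $0\leq r<1$. Let $(f_j)_{j=1}^m$ and $(g_t)_{t\in\Omega_d}$ be disjoint families in $B_X$ such that $f_1,\dots,f_m$ vanish outside $\{|f_0|\leq r\}$. Then
$$
\sigma(\Delta(A))\leq\frac{3\|A\|}{1-r}.
$$
\end{lemma}

\begin{proof}
We may assume that $A(f_0,u,v)=\|A\|=1$. Put $M=A(f_0,\cdot,\cdot)$, $u_t=|g_t|u$ and $v_t=|g_t|v$. Fix $t\in\Omega_d$ and choose scalars $\theta_j$ of modulus one such that the function $f=(1-r)\sum_{j=1}^m\theta_jf_j$ satisfies
$$
A(f,g_t,g_t)=(1-r)\sum_{j=1}^m|A(f_j,g_t,g_t)|.
$$
By the hypothesis, $B_X$ is flat at $f_0$ in the direction $f$, that is, $\|f_0\pm f\|\leq1$. We also have $\|u-u_t\pm g_t\|\leq1$ and $\|v-v_t\pm g_t\|\leq1$. Hence the four numbers
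$$
A\bigl(f_0+\alpha\beta f,\ u-u_t+\alpha g_t,\ v-v_t+\beta g_t\bigr)\qquad(\alpha,\beta=\pm1)
$$
have modulus at most one. Their mean is $M(u-u_t,v-v_t)+A(f,g_t,g_t)$. Since $M(u,v)=1$, we obtain
\begin{align*}
(1-r)\sum_{j=1}^m|A(f_j,g_t,g_t)|&\leq1-\re M(u-u_t,v-v_t)\\
&=\re\bigl[M(u_t,v)+M(u,v_t)-M(u_t,v_t)\bigr].
\end{align*}
Now sum over $t$. The functions $\sum_tu_t$ and $\sum_tv_t$ lie in $B_X$, so each of the first two terms contributes at most $1$. The same holds for the third one by \eqref{eq-diagonal}.
\end{proof}

The second step provides operators which are far from those with $\sigma$ bounded. We start with a contraction of $L_1(\Omega_d)$ built from Riesz products, cut it down to Walsh polynomials of bounded degree, and discretize its domain by random sampling. The sampling is an elementary instance of G.~Schechtman's empirical method \cite{Schechtman}. It needs only polynomially many points, so most of the cube is almost orthogonal to all of them. We will use Hoeffding's inequality \cite{Hoeffding}: the mean of $n$ independent random variables, each with values in an interval of length $\ell$, exceeds its expectation by more than $\tau$ with probability at most $\exp(-2n\tau^2/\ell^2)$.

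\begin{lemma}\label{lemma-U}
For every $0<\eta<1$, and over either field, there are $m,d\in\N$ and a linear operator $U:\ell_\infty^m\longrightarrow L_1(\Omega_d)$, all of whose values are odd functions, such that
\begin{enumerate}
\item[(i)] $\displaystyle\int_{\Omega_d}\bigl(|Uz|-1\bigr)^+\leq\eta$ whenever $\|z\|_\infty\leq1$;
\item[(ii)] $\|U-V\|\geq1-\eta-\eta\,\sigma(V)$ for every linear $V:\ell_\infty^m\longrightarrow L_1(\Omega_d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\tau=\eta/6$ and $\rho=1-\tau$, and fix $k\in\N$ with $\rho^k\leq\tau$. The integer $d$ will be large in terms of $\tau$ and $k$. For $S\subset\{1,\dots,d\}$, let $w_S(t)=\prod_{i\in S}t_i$ be the corresponding Walsh function. Let $\mathcal S$ be the family of sets $S$ whose cardinality is odd and at most $k$, and let $F$ be the span of $\{w_S:S\in\mathcal S\}$. Its dimension $D$ satisfies $d\leq D\leq(d+1)^k$. Define
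$$
Kg=\sum_{S\in\mathcal S}\rho^{|S|}\Bigl(\int g\,w_S\Bigr)w_S\qquad\bigl(g\in L_1(\Omega_d)\bigr).
$$
Let $H$ be the operator of convolution on the group $\Omega_d$ with
$$
\frac12\prod_{i=1}^d(1+\rho t_i)-\frac12\prod_{i=1}^d(1-\rho t_i).
$$
Both products are probability densities, so $H$ is a contraction of $L_1(\Omega_d)$. It multiplies $w_S$ by $\rho^{|S|}$ if $|S|$ is odd, and by $0$ otherwise. Thus $\|Kg-Hg\|_2\leq\tau\|g\|_2$, and
\begin{equation}\label{eq-K}
\|Kg\|_1\leq\|g\|_1+\tau\|g\|_2,\qquad\|Kg\|_2\leq\|g\|_2.
\end{equation}

Let $m=D^3$. We claim that, for $d$ large, there are $\omega^1,\dots,\omega^m\in\Omega_d$ such that
\begin{equation}\label{eq-sample}
\frac1m\sum_{j=1}^m|Q(\omega^j)|\leq\|Q\|_1+3\tau\qquad\bigl(Q\in F,\ \|Q\|_2\leq1\bigr).
\end{equation}
Indeed, $\|Q\|_\infty\leq\sqrt D\,\|Q\|_2$ on $F$, and the real dimension of $F$ is at most $2D$. By the usual volume estimate, the unit ball of $(F,\|\cdot\|_2)$ contains a set of at most $(3\sqrt D/\tau)^{2D}$ elements which is a $\tau$-net of it for the supremum norm. Choose the points $\omega^j$ independently and uniformly. For each $Q$ in the net, the left-hand side of \eqref{eq-sample} exceeds $\|Q\|_1+\tau$ with probability at most $\exp(-2\tau^2D^2)$. For $d$ large we have $(3\sqrt D/\tau)^{2D}\exp(-2\tau^2D^2)<1$, so some choice avoids all these events. Passing from the net to the whole ball costs $\tau$ on each side, and the claim follows.

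We define
$$
Uz=\frac1m\sum_{j=1}^mz_j\sum_{S\in\mathcal S}\rho^{|S|}w_S(\omega^j)\,w_S\qquad(z\in\ell_\infty^m).
$$
This is an odd function, and
\begin{equation}\label{eq-dual}
\int g\,Uz=\frac1m\sum_{j=1}^mz_j\,[Kg](\omega^j)\qquad\bigl(g\in L_1(\Omega_d)\bigr).
\end{equation}
Given $\|z\|_\infty\leq1$, let $g$ be equal to $|Uz|/Uz$ on $\{|Uz|>1\}$ and to zero elsewhere. By \eqref{eq-K}, \eqref{eq-sample} and \eqref{eq-dual},
\begin{equation}\label{eq-excess}
\int\bigl(|Uz|-1\bigr)^+=\int g\,Uz-\|g\|_1\leq\|Kg\|_1+3\tau-\|g\|_1\leq4\tau,
\end{equation}
which gives (i).

To prove (ii), consider
$$
G=\Bigl\{t\in\Omega_d\,:\,\Bigl|\frac1d\sum_{i=1}^d\omega_i^jt_i\Bigr|\leq\tau\ \text{ for }j=1,\dots,m\Bigr\}.
$$
By Hoeffding's inequality, the measure of $\Omega_d\setminus G$ is at most $2m\exp(-\tau^2d/2)$. As $m\leq(d+1)^{3k}$, this is at most $\tau$ for $d$ large. For $i=1,\dots,d$, put $z^i=(\omega_i^1,\dots,\omega_i^m)$, a norm-one vector of $\ell_\infty^m$. Formula \eqref{eq-dual} with $g(t)=t_i$ gives $\int t_i\,[Uz^i](t)\,dt=\rho$, while \eqref{eq-excess} gives $\int_{\Omega_d\setminus G}|Uz^i|\leq5\tau$. Therefore,
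$$
\frac1d\sum_{i=1}^d\int_Gt_i\,[Uz^i](t)\,dt\geq1-6\tau.
$$
On the other hand, the definition of $G$ shows that every $V$ satisfies
$$
\Bigl|\frac1d\sum_{i=1}^d\int_Gt_i\,[Vz^i](t)\,dt\Bigr|
=\Bigl|\sum_{j=1}^m\int_G\Bigl(\frac1d\sum_{i=1}^d\omega_i^jt_i\Bigr)[Ve_j](t)\,dt\Bigr|\leq\tau\,\sigma(V).
$$
Subtracting, we get $\|U-V\|\geq1-6\tau-\tau\sigma(V)$.
\end{proof}

From now on, $U_n:\ell_\infty^{m_n}\longrightarrow L_1(\Omega_{d_n})$ denotes an operator given by Lemma~\ref{lemma-U} for $\eta=2^{-n}$. The third step places all these operators inside one bounded trilinear form, and it is here that (i) is needed. We use the fact that a compact Hausdorff space which is not scattered carries an atomless Radon probability \cite{PS}. By passing to the one-point compactification, the same is true for locally compact spaces.

\begin{proposition}\label{prop-form}
Let $X=C_0(L)$, where $L$ is not scattered. For each $n\in\N$, let $p_{n,1},\dots,p_{n,m_n}$ be distinct points of $L$. Then there is $A_0\in\cL(^3X)$ with $\|A_0\|\leq2$ and the following property. For every $n$ and every disjoint family $(f_j)_{j=1}^{m_n}$ in $B_X$ with $f_j(p_{n,j})=1$, there is a disjoint family $(g_t)_{t\in\Omega_{d_n}}$ in $B_X$ for which
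$$
\|\Delta(A_0)-U_n\|\leq2^{-n}.
$$
\end{proposition}

\begin{proof}
Let $\mu$ be an atomless Radon probability on $L$. On $(L,\mu)$ we may find uniformly distributed Borel random variables $\xi_n:L\longrightarrow\Omega_{d_n}$ and $r_n:L\longrightarrow\{-1,1\}$ $(n\in\N)$, all of them independent. Let $\cF$ be the $\sigma$-algebra generated by the $\xi_n$'s, and put
$$
c_n(g)=\E(g\,r_n\mid\cF),\qquad s(g)=\E\bigl(|g|^2\mid\cF\bigr)^{1/2}\qquad\bigl(g\in L_\infty(\mu)\bigr).
$$
Since $\E(r_nr_k\mid\cF)$ is $1$ for $n=k$ and $0$ otherwise, Bessel's inequality gives
$$
\sum\nolimits_n|c_n(g)|^2\leq s(g)^2\leq\|g\|_\infty^2\qquad\text{a.e.}
$$
For $f\in X$, put $b_n(f)=\bigl[U_n\bigl(f(p_{n,1}),\dots,f(p_{n,m_n})\bigr)\bigr]\circ\xi_n$. If $\|f\|\leq1$, all the functions $|b_n(f)|$ are dominated by
$$
W_f=1+\sum_{k=1}^\infty\bigl(|b_k(f)|-1\bigr)^+,
$$
and $\int W_f\,d\mu\leq2$ by Lemma~\ref{lemma-U}(i). The Cauchy-Schwarz inequality then yields
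\begin{equation}\label{eq-bound}
\sum_{n=1}^\infty\int|b_n(f)\,c_n(g)\,c_n(h)|\,d\mu\leq\int W_f\,s(g)\,s(h)\,d\mu\leq2\|g\|_\infty\|h\|_\infty.
\end{equation}
Consequently,
$$
A_0(f,g,h)=\sum_{n=1}^\infty\int b_n(f)\,c_n(g)\,c_n(h)\,d\mu
$$
is a trilinear form of norm at most $2$ on $X\times L_\infty(\mu)\times L_\infty(\mu)$, and hence on $X^3$.

Fix $n$ and $(f_j)$ as in the statement, and observe that $f_j(p_{n,i})=0$ for $i\neq j$. For $t\in\Omega_{d_n}$, consider the Borel function $\gamma_t=r_n\chi_{\{\xi_n=t\}}$. We have $c_n(\gamma_t)=\chi_{\{\xi_n=t\}}$ and $c_k(\gamma_t)=0$ for $k\neq n$, so
\begin{equation}\label{eq-entries}
2^{d_n}A_0(f_j,\gamma_t,\gamma_t)=[U_ne_j](t).
\end{equation}
It remains to replace the $\gamma_t$'s by continuous functions. The finitely many sets $\{\xi_n=t,\ r_n=\pm1\}$ form a partition of $L$. Choose a compact subset of each, separate these by pairwise disjoint open sets, and apply Urysohn's lemma. This gives a disjoint family $(g_t)$ in $B_X$ such that $g_t=\gamma_t$ outside a set whose measure, by regularity, is as small as we wish. As this measure tends to zero, $s(g_t-\gamma_t)$ stays bounded and tends to zero in measure. By \eqref{eq-bound} and dominated convergence, $A_0(f_j,g_t,g_t)$ tends to $A_0(f_j,\gamma_t,\gamma_t)$ for all $j$ and $t$. In view of \eqref{eq-entries}, $\Delta(A_0)$ tends to $U_n$.
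\end{proof}

We can now put the three steps together.

\begin{proof}[Proof of Example~\ref{example-main}]
In both cases $L$ is not scattered, because a connected Hausdorff space with more than one point has no isolated points. We first choose the points $p_{n,j}$ and an auxiliary form $A_1$.

In case (a), take all the points $p_{n,j}$ distinct and inside a closed discrete subset of $L$, and let $A_1=0$.

In case (b), let $C\subset L$ be compact, connected and metrizable, and let $a\neq b$ be points of $C$. Let $(O_n)$ enumerate a countable base of non-empty open subsets of $C$, each of them repeated infinitely often. Every $O_n$ is infinite, so it contains distinct points $p_{n,1},\dots,p_{n,m_n}$. Let
$$
A_1(f,g,h)=7\bigl(f(a)-f(b)\bigr)g(a)h(a),
$$
a form of norm $14$.

In either case, let $A_0$ be given by Proposition~\ref{prop-form} and put $A=A_0+A_1$. We will show that
\begin{equation}\label{eq-distance}
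\operatorname{dist}\bigl(A,\NA(^3X)\bigr)\geq1.
\end{equation}
Assume, to the contrary, that $\|A-A'\|<1$ for some form $A'$ which attains its norm at $(f_0,u,v)\in B_X^3$. Then $\|A'-A_1\|<3$ and $\|A'\|<17$.

We claim that, for infinitely many $n$, the open set $O=\{|f_0|<1/2\}$ contains all the points $p_{n,1},\dots,p_{n,m_n}$. In case (a), this holds because the compact set $L\setminus O$ meets a closed discrete set in finitely many points. In case (b), we have
$$
11<\|A'\|=|A'(f_0,u,v)|<7|f_0(a)-f_0(b)|+3.
$$
So $|f_0(a)-f_0(b)|>1$, and $f_0(a)$ and $f_0(b)$ have opposite signs. Then $f_0$ vanishes somewhere on $C$, and $O$ contains $O_n$ for infinitely many $n$.

Fix one such $n$. Choose a disjoint family $(f_j)_{j=1}^{m_n}$ in $B_X$, vanishing outside $O$, with $f_j(p_{n,j})=1$, and then choose $(g_t)$ by Proposition~\ref{prop-form}. Lemma~\ref{lemma-flat} with $r=1/2$ gives $\sigma(\Delta(A'))\leq102$. By \eqref{eq-Delta} and disjointness, $\sigma(\Delta(A_1))\leq14$. Thus $V=\Delta(A'-A_1)$ satisfies $\sigma(V)\leq116$, and Lemma~\ref{lemma-U}(ii) yields
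$$
\|A-A'\|\geq\|\Delta(A_0)-V\|\geq\|U_n-V\|-2^{-n}\geq1-118\cdot2^{-n}.
$$
As $n$ can be taken arbitrarily large, this contradicts $\|A-A'\|<1$. So \eqref{eq-distance} holds.

Finally, let $N>3$, pick $\phi\in S_{X^*}$ and define
$$
\widetilde A(x_1,\dots,x_N)=A(x_1,x_2,x_3)\,\phi(x_4)\cdots\phi(x_N).
$$
Let $\widetilde A'\in\cL(^NX)$ attain its norm at $(y_1,\dots,y_N)$, and write $\delta=\|\widetilde A'-\widetilde A\|$ and $\lambda=\phi(y_4)\cdots\phi(y_N)$. The trilinear form $A'=\widetilde A'(\cdot,\cdot,\cdot,y_4,\dots,y_N)$ attains its norm, and
$$
\|A'-\lambda A\|\leq\delta,\qquad\|A'\|=\|\widetilde A'\|\geq\|A\|-\delta.
$$
Since $\NA(^3X)$ is stable under scalar multiples, the first inequality and \eqref{eq-distance} give $|\lambda|\leq\delta$. Both inequalities together give $|\lambda|\geq1-2\delta$, because $\|A\|\geq1$ by \eqref{eq-distance}. Hence $\delta\geq1/3$.
\end{proof}

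\section{The Bishop-Phelps-Bollob\'as property}\label{sect-BPB}

In the BPBp, the point of attainment has to stay close to a given one. We may therefore prescribe where the ball is flat, as is done in \cite{Kim} for strictly convex range spaces, and a single operator from Lemma~\ref{lemma-U} is enough.

\begin{theorem}\label{theorem-BPB}
If the real spaces $C_0(L)$ and $L_1(\nu)$ are infinite-dimensional, then the pair $(C_0(L),L_1(\nu))$ fails the BPBp. In fact, the defining condition fails for every $\eps\in(0,1)$. This applies in particular to the real pair $(c_0,\ell_1)$.
\end{theorem}

\begin{proof}
Write $X=C_0(L)$, fix $\eps,\eta\in(0,1)$, and let $U:\ell_\infty^m\longrightarrow L_1(\Omega_d)$ be given by Lemma~\ref{lemma-U}. Choose distinct points $p_0,\dots,p_m\in L$ and a disjoint family $\varphi,f_1,\dots,f_m$ in $S_X$ with $\varphi(p_0)=1$ and $f_j(p_j)=1$. Put $Rf=(f(p_1),\dots,f(p_m))$ for $f\in X$. Using $2^d$ disjoint sets of finite positive measure, we obtain an isometric embedding $J:L_1(\Omega_d)\longrightarrow L_1(\nu)$ with a left inverse $P$ of norm one. Define
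$$
Tf=J\bigl(f(p_0)\mathbf 1+URf\bigr)\qquad(f\in X).
$$
For real numbers, $|\alpha+\beta|+|\alpha-\beta|=2\max\{|\alpha|,|\beta|\}$. Since $URf$ is odd, it follows that
$$
\|Tf\|=\int_{\Omega_d}\max\bigl\{|f(p_0)|,|URf|\bigr\}\leq1+\eta\qquad(f\in B_X).
$$
As $\|T\varphi\|=1$, the operator $T_0=T/\|T\|$ satisfies $\|T_0\varphi\|>1-\eta$ and $\|T_0-T\|\leq\eta$.

Suppose that $\|S\|=\|Sf_0\|=1$ for an operator $S$ and some $f_0\in S_X$ with $\|f_0-\varphi\|<\eps$. For any signs $\theta_j$, the function $f=(1-\eps)\sum_{j=1}^m\theta_jf_j$ satisfies $\|f_0\pm f\|\leq1$. Therefore,
$$
2\int\max\{|Sf_0|,|Sf|\}\,d\nu=\|S(f_0+f)\|+\|S(f_0-f)\|\leq2\int|Sf_0|\,d\nu,
$$
and $|Sf|\leq|Sf_0|$ almost everywhere. Taking the maximum over the signs, we get
$$
(1-\eps)\sum_{j=1}^m|Sf_j|\leq|Sf_0|\qquad\text{a.e.}
$$
So the operator $Vz=PS\bigl(\sum_{j=1}^mz_jf_j\bigr)$ satisfies $\sigma(V)\leq1/(1-\eps)$. Since $PT\bigl(\sum_{j=1}^mz_jf_j\bigr)=Uz$, we conclude that
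$$
\|T_0-S\|\geq\|U-V\|-\eta\geq1-2\eta-\frac{\eta}{1-\eps}.
$$
This is greater than $\eps$ for all sufficiently small $\eta$.
\end{proof}

The real pairs $(\ell_\infty^n,L_1(\nu))$ have the BPBp \cite{AD}. So does every pair whose range space is finite-dimensional and polyhedral, since such a space has Lindenstrauss' property $\beta$ \cite{AAG}. We thus get a characterization.

\begin{corollary}
A real pair $(C_0(L),L_1(\nu))$ has the BPBp if and only if one of the two spaces is finite-dimensional.
\end{corollary}

The BPBp for $N$-linear forms is defined in the same way. The operators are replaced by norm-one forms and the points by $N$-tuples of unit vectors, each of which must be moved by less than $\eps$. It holds for $N=1$ by Bollob\'as' theorem, and for bilinear forms on the complex space $C_0(L)$ by a theorem of S.~K.~Kim, H.~J.~Lee and M.~Mart\'{\i}n \cite{KLM}. There are no other cases.

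\begin{theorem}
Let $L$ be infinite. The $N$-linear forms on $X=C_0(L)$ have the BPBp if and only if $N=1$, or $N=2$ and the scalars are complex.
\end{theorem}

\begin{proof}
The BPBp for bilinear forms on $X$ implies the BPBp of the pair $(X,X^*)$, directly from the definitions. As the dual of the real space $X$ is an $L_1$-space, Theorem~\ref{theorem-BPB} settles the real bilinear case.

Let $N\geq3$, over either field. Fix $0<\eps\leq1/8$ with $(1-\eps)^{N-3}\geq1/2$, and let $0<\eta\leq1/30$. Take $U$, $R$, $p_0$, $\varphi$ and $(f_j)$ as in the previous proof. Choose $2^{d+1}$ distinct points $a_t^+,a_t^-\in L$ $(t\in\Omega_d)$ and put
$$
g_\pm(t)=\tfrac12\bigl(g(a_t^+)\pm g(a_t^-)\bigr)\qquad(g\in X),
$$
so that $|g_+|^2+|g_-|^2\leq\|g\|^2$. By the Cauchy-Schwarz inequality and Lemma~\ref{lemma-U}(i), the form
$$
A(f,g,h)=\int_{\Omega_d}\bigl[f(p_0)\,g_+h_++(URf)\,g_-h_-\bigr]
$$
has norm at most $1+\eta$. If $w\in S_X$ equals $1$ at all the points $a_t^\pm$, then $A(\varphi,w,w)=1$. If $(g_t)$ is a disjoint family in $B_X$ with $g_t(a_t^\pm)=\pm1$, then $\Delta(A)=U$.

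The norm-one $N$-linear form $\|A\|^{-1}A(x_1,x_2,x_3)\,x_4(p_0)\cdots x_N(p_0)$ takes a value greater than $1-\eta$ at $(\varphi,w,w,\varphi,\dots,\varphi)$. Suppose that a norm-one form at distance less than $\eps$ from it attains its norm at a tuple $(y_1,\dots,y_N)$ within $\eps$ of this one. Fixing its last variables at $y_4,\dots,y_N$, we get a norm-one trilinear form $A'$ which attains its norm at $(y_1,y_2,y_3)$ and satisfies
$$
\|A'-\lambda A\|<\eps,\qquad\text{where }\ \lambda=\frac{y_4(p_0)\cdots y_N(p_0)}{\|A\|}\ \text{ and }\ |\lambda|\geq\frac14.
$$
Lemma~\ref{lemma-flat} with $r=\eps$ gives $\sigma(\lambda^{-1}\Delta(A'))\leq12/(1-\eps)\leq14$. Hence
$$
\tfrac12\geq4\eps>\|U-\lambda^{-1}\Delta(A')\|\geq1-15\eta\geq\tfrac12,
$$
which is absurd.
\end{proof}

\section{Some positive results}\label{sect-positive}

The obstruction found above disappears at functions of constant modulus one, where the ball is not flat. This is a consequence of a known fact from the theory of numerical ranges: the norm of a unital Banach algebra is strongly subdifferentiable at the unit (see \cite{AOPR}). We include the short proof in the form that we need.

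\begin{proposition}\label{prop-unimodular}
Let $K$ be a compact Hausdorff space, let $A$ be a norm-one $N$-linear form on $C(K)$, and let $0<\delta\leq1$. Suppose that $u_1,\dots,u_N\in C(K)$ have constant modulus one and that $|A(u_1,\dots,u_N)|\geq1-\delta^2$. Then there is a form $A'$ with $\|A-A'\|\leq2\delta$ which attains its norm at $(u_1,\dots,u_N)$.
\end{proposition}

\begin{proof}
We regard $A$ as a functional on the $N$-fold projective tensor product $Z$ of $C(K)$, which is a Banach algebra with a unit $\mathbf 1$ of norm one. Multiplication by $u_k$ is a surjective isometry of $C(K)$, so we may assume that $u_1\otimes\dots\otimes u_N=\mathbf 1$ and, after a rotation, that $A(\mathbf 1)\geq1-\delta^2$. Consider the convex cone
$$
\Gamma=\{s(a-\mathbf 1)\,:\,s\geq0,\ a\in B_Z\}.
$$
If $w=s(a-\mathbf 1)\in\Gamma$ has norm one, then
$$
\|\exp(\delta w)\|=e^{-\delta s}\|\exp(\delta sa)\|\leq1\qquad\text{and}\qquad\|\exp(\delta w)-\mathbf 1-\delta w\|\leq\delta^2.
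$$
Thus $A(\mathbf 1)+\delta\re A(w)\leq1+\delta^2$. By homogeneity, $\re A(w)\leq2\delta\|w\|$ for every $w\in\Gamma$. It follows that
$$
q(x)=\inf\bigl\{2\delta\|x+w\|-\re A(w)\,:\,w\in\Gamma\bigr\}\qquad(x\in Z)
$$
is a finite sublinear functional with $q\leq2\delta\|\cdot\|$. The Hahn-Banach theorem gives $\Phi\in Z^*$ with $\re\Phi\leq q$. Then $\|\Phi\|\leq2\delta$ and, evaluating at $-w$, we see that $\re\Phi(w)\geq\re A(w)$ for $w\in\Gamma$. So $A'=A-\Phi$ satisfies $\re A'(a)\leq\re A'(\mathbf 1)$ for every $a\in B_Z$, as required.
\end{proof}

The unit ball of the complex space $C(K)$ is the closed convex hull of the functions of constant modulus one \cite{Phelps}. The same is true in the real case if $K$ is totally disconnected, because the locally constant functions are then dense. In both situations, these functions suffice to compute the norm of a multilinear form, and we obtain the next result.

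\begin{corollary}\label{cor-compact}
Let $K$ be a compact Hausdorff space, totally disconnected if the scalars are real. Then $\NA(^NC(K))$ is dense in $\cL(^NC(K))$ for every $N$.
\end{corollary}

For metrizable spaces, every case is now covered.

\begin{theorem}\label{theorem-classification}
Let $L$ be locally compact and metrizable, let $X=C_0(L)$ and let $N\geq3$. Then $\NA(^NX)$ is dense in $\cL(^NX)$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $L$ is scattered;
\item[(b)] the scalars are complex and $L$ is compact;
\item[(c)] the scalars are real and $L$ is compact and totally disconnected.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary~\ref{cor-compact} deals with (b) and (c). Case (a) is known, and we recall the reason. Here $X^*=\ell_1(L)$ and $X$ does not contain $\ell_1$ \cite{PS}. Suppose that $\cL(^nX)$ is the $n$-fold injective tensor product of $\ell_1(L)$. Then it has the Schur property \cite{Lust}, so every operator from $X$ into it is compact by Rosenthal's $\ell_1$-theorem. Such an operator is a limit of finite-rank ones, because $X^*$ has the approximation property. Thus the same description holds for $n+1$ and, by induction, for $N$. Consequently, the forms which depend only on the values of their arguments at finitely many points are dense, and these forms attain their norms.

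Conversely, assume that none of the three conditions holds. If $L$ is not compact then, being metrizable, it contains an infinite closed discrete set, and Example~\ref{example-main}(a) applies. If $L$ is compact, then the scalars are real and some connected component of $L$ has more than one point, so Example~\ref{example-main}(b) applies.
\end{proof}

Example~\ref{example-main} and Corollary~\ref{cor-compact} do not require $L$ to be metrizable, but we do not have a complete classification without this hypothesis. Our last example, read off from Theorem~\ref{theorem-classification}, shows how sensitive the property is to the geometry of the ball.

\begin{example}
{\slshape Let $N\geq3$. The norm attaining $N$-linear forms are dense on the complex space $C[0,1]$, but not on its hyperplane $\{f:f(0)=0\}$. They are dense on the real space $C(\{0,1\}^\N)$, but not on the real space $C[0,1]$, although these two spaces are isomorphic by Milutin's theorem.}
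\end{example}

\begin{thebibliography}{99}

\bibitem{Acosta-survey} M.~D.~Acosta, Denseness of norm attaining mappings, \emph{RACSAM} \textbf{100} (2006), 9--30.

\bibitem{Acosta-CK} M.~D.~Acosta, The Bishop-Phelps-Bollob\'as property for operators on $C(K)$, \emph{Banach J. Math. Anal.} \textbf{10} (2016), 307--319.

\bibitem{AAP} M.~D.~Acosta, F.~J.~Aguirre and R.~Pay\'a, There is no bilinear Bishop-Phelps theorem, \emph{Israel J. Math.} \textbf{93} (1996), 221--227.

\bibitem{AAG} M.~D.~Acosta, R.~M.~Aron, D.~Garc\'{\i}a and M.~Maestre, The Bishop-Phelps-Bollob\'as theorem for operators, \emph{J. Funct. Anal.} \textbf{254} (2008), 2780--2799.

\bibitem{AD} M.~D.~Acosta and J.~L.~D\'avila, A basis of $\R^n$ with good isometric properties and some applications to denseness of norm attaining operators, \emph{J. Funct. Anal.} \textbf{279} (2020), 108602.

\bibitem{AGM} M.~D.~Acosta, D.~Garc\'{\i}a and M.~Maestre, A multilinear Lindenstrauss theorem, \emph{J. Funct. Anal.} \textbf{235} (2006), 122--136.

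\bibitem{ACKP} J.~Alaminos, Y.~S.~Choi, S.~G.~Kim and R.~Pay\'a, Norm attaining bilinear forms on spaces of continuous functions, \emph{Glasgow Math. J.} \textbf{40} (1998), 359--365.

\bibitem{AOPR} C.~Aparicio, F.~Oca\~na, R.~Pay\'a and A.~Rodr\'{\i}guez, A non-smooth extension of Fr\'echet differentiability of the norm with applications to numerical ranges, \emph{Glasgow Math. J.} \textbf{28} (1986), 121--137.

\bibitem{AFW} R.~M.~Aron, C.~Finet and E.~Werner, Some remarks on norm-attaining $n$-linear forms, in: \emph{Function Spaces}, Lecture Notes in Pure and Appl. Math. \textbf{172}, Dekker, 1995, 19--28.

\bibitem{CMM} \'A.~Capel, M.~Mart\'{\i}n and J.~Mer\'{\i}, Numerical radius attaining compact linear operators, \emph{J. Math. Anal. Appl.} \textbf{445} (2017), 1258--1266; arXiv:1602.07084.

\bibitem{Choi} Y.~S.~Choi, Norm attaining bilinear forms on $L^1[0,1]$, \emph{J. Math. Anal. Appl.} \textbf{211} (1997), 295--300.

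\bibitem{ChoiKim} Y.~S.~Choi and S.~G.~Kim, Norm or numerical radius attaining multilinear mappings and polynomials, \emph{J. London Math. Soc.} \textbf{54} (1996), 135--147.

\bibitem{DdR} S.~Dantas and H.~del R\'{\i}o, On the Bollob\'as theorem for complex $C(K)$-spaces, preprint (2026), arXiv:2607.22228.

\bibitem{DGMR} S.~Dantas, D.~Garc\'{\i}a, M.~Maestre and \'O.~Rold\'an, The Bishop-Phelps-Bollob\'as theorem: an overview, in: \emph{Operator and Norm Inequalities and Related Topics}, Birkh\"auser, 2022, 519--576.

\bibitem{Falco} J.~Falc\'o, Density of polynomials whose Aron-Berner extensions attain their norms, preprint (2026), arXiv:2610.18117.

\bibitem{Hoeffding} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

\bibitem{JSP} M.~Jim\'enez Sevilla and R.~Pay\'a, Norm attaining multilinear forms and polynomials on preduals of Lorentz sequence spaces, \emph{Studia Math.} \textbf{127} (1998), 99--112.

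\bibitem{Kim} S.~K.~Kim, The Bishop-Phelps-Bollob\'as theorem for operators from $c_0$ to uniformly convex spaces, \emph{Israel J. Math.} \textbf{197} (2013), 425--435.

\bibitem{KLM} S.~K.~Kim, H.~J.~Lee and M.~Mart\'{\i}n, Bishop-Phelps-Bollob\'as property for bilinear forms on spaces of continuous functions, \emph{Math. Z.} \textbf{283} (2016), 157--167.

\bibitem{Lindens} J.~Lindenstrauss, On operators which attain their norm, \emph{Israel J. Math.} \textbf{1} (1963), 139--148.

\bibitem{Lust} F.~Lust, Produits tensoriels injectifs d'espaces de Sidon, \emph{Colloq. Math.} \textbf{32} (1975), 285--289.

\bibitem{Martin} M.~Mart\'{\i}n, Norm-attaining compact operators, \emph{J. Funct. Anal.} \textbf{267} (2014), 1585--1592.

\bibitem{PS} A.~Pe{\l}czy\'nski and Z.~Semadeni, Spaces of continuous functions (III), \emph{Studia Math.} \textbf{18} (1959), 211--222.

\bibitem{Phelps} R.~R.~Phelps, Extreme points in function algebras, \emph{Duke Math. J.} \textbf{32} (1965), 267--277.

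\bibitem{Schechtman} G.~Schechtman, More on embedding subspaces of $L_p$ in $\ell_r^n$, \emph{Compositio Math.} \textbf{61} (1987), 159--169.

\end{thebibliography}

\end{document}
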